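\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cutau}{Cu$_3$Au}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Kinetics of Ordering in \cutau:\\ Exact Limits on Anisotropic Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which anisotropies the tails of the superlattice peaks of \cutau\ can have in late stage growth. The results hold for any Hamiltonian and any dynamics that lead to local order and scaling. Three Porod tails are produced by some domain pattern if and only if they satisfy a triangle inequality in every direction. The ratio of transverse to radial width in the tail is consequently at most $1.352$ for ellipsoidal contours, $1.682$ for convex discs, and $2.378$ for arbitrary convex contours. For a disc of any cross section, the ratio of plane-integrated widths is at most $1+2/\pi$. All four constants are best possible, and all lie below the value $2.5$ reported for this alloy. Without using Porod's law, we also prove that a disc-shaped peak cannot scale with different radial and transverse growth exponents.
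\end{abstract}

\section{INTRODUCTION}

An alloy quenched into its ordered phase breaks up into antiphase domains, which then coarsen. At late times the structure factor is expected to depend on time only through the domain size, and sharp walls give it the $k^{-4}$ tail known as Porod's law \cite{Bray}. The scaling function is the main point of contact between theory and diffraction experiments. In a crystal it need not be isotropic.

\cutau\ is the standard example. X-ray experiments find anisotropic superlattice peaks, described as discs, whose line shape tends to a squared Lorentzian \cite{Nagler,Shannon}. Lai's Ginzburg--Landau theory gives anisotropic scaling with Porod tails \cite{Lai}. Xi and Chakraborty \cite{XC} simulated an effective-medium Hamiltonian. They found a disc with circular outer contours, a width ratio near $2.5$, and the same growth exponent in the radial and transverse directions. They regarded the anisotropy as a non-universal quantity set by the wall energies. Later simulations of nearest-neighbor models gave square or star-shaped peaks, in some cases with two different exponents \cite{Frontera}, and direction-dependent tails \cite{Frontera,Kessler}.

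We ask which of these features are compatible with one another. Diffraction from particular arrangements of walls has been calculated since the work of Wilson \cite{Wilson,Warren}, and we borrow several known tools. These are the anisotropic form of Porod's law \cite{Cic}, the relation between wall area and the slope of a correlation function \cite{Galerne}, and mosaics of Poisson planes \cite{Matheron}. What we add is a necessary and sufficient condition on the three peaks together, and the optimal bounds that follow from it. We have not found these in earlier work.

The outcome is that the anisotropy has universal limits. Every wall reverses exactly two of the three order parameters, so that no peak can have a stronger tail than the other two combined. Cubic symmetry turns this into a restriction on the shape of a single peak, and a ratio of $2.5$ in the tail is too large for any convex contour. Scaling itself is a hypothesis here, and we do not calculate the growth exponent.

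\section{GEOMETRY OF LATE STAGE GROWTH}

We take the fcc sites to be the points $x\in\mathbb Z^3$ with even coordinate sum, and set $\sigma_x=3$ for Au and $\sigma_x=-1$ for Cu. The ensemble at time $t$ describes an infinite crystal and has the symmetry of the lattice, as it does after a quench from the disordered state. The structure factor is the measure $S_t$ on the Brillouin zone defined by
\[
\av{\sigma_x\sigma_{x'}}=\int e^{ik\cdot(x-x')}S_t(dk).
\]
The superlattice peaks are at $Q_\alpha=\pi e_\alpha$, $\alpha=1,2,3$.

Let $\psi^\ell_\alpha$ be the average of $(-1)^{x_\alpha}\sigma_x$ over a cube of $\ell^3$ conventional cells. In the four ground states the vector $\psi^\ell$ takes the values in
\[
V=\{(1,1,1),\ (1,-1,-1),\ (-1,1,-1),\ (-1,-1,1)\}.
\]
These are the vertices of a tetrahedron, and they form a group under componentwise multiplication. By a scaling regime we mean the following two properties.

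\medskip\noindent
(H1) \emph{Local order.} For some $m>0$,
$\lim_{\ell\to\infty}\limsup_{t\to\infty}\av{{\rm dist}(\psi^\ell,mV)}=0$.

\smallskip\noindent
(H2) \emph{Scaling.} There are a length $L(t)\to\infty$ and probability measures $F_\alpha$ on $\R^3$ such that, for every continuous $\eta$ of compact support,
\[
\int\eta(Lk)\,S_t(Q_\alpha+dk)\to m^2\int\eta\,dF_\alpha .
\]

\noindent
The first property holds, by the ergodic theorem, whenever the alloy converges locally to a mixture of the four pure ordered phases. The second says that the whole Bragg intensity $m^2$ belongs to the scaling peak. Thermal fluctuations and walls of finite thickness are allowed.

A \emph{domain pattern} is a stationary random field $\phi:\R^3\to V$. Its correlation functions and spectral measures are related by
\[
C_\alpha(r)=\av{\phi_\alpha(y)\phi_\alpha(y+r)}=\int\cos(k\cdot r)\,F_\alpha(dk).
\]

\medskip\noindent
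{\bf Proposition.} \emph{Under (H1) and (H2), the scaling functions $F_\alpha$ are the spectral measures of a domain pattern.}

\medskip\noindent
\emph{Proof.} Let $\Psi^t(y)$ be $\psi^1/m$, evaluated in the cell containing $Ly$. These fields lie in a fixed ball of $L^\infty$, which is compact and metrizable in the weak-$*$ topology. Their laws therefore converge along a subsequence to the law of a field $\phi$. It is stationary, because $\Psi^t$ is stationary under the lattice $(2/L)\mathbb Z^3$.

The average of $\Psi^t$ over a fixed cube is an average of block values $\psi^\ell/m$, up to an error $O(\ell/L)$. The distance to the solid tetrahedron is a convex function. By (H1), every cube average of $\phi$ thus lies in the tetrahedron, and so does $\phi(y)$ for almost every $y$.

For smooth real $\eta$ of compact support,
\[
\int\eta\Psi^t_\alpha=\frac{2}{mL^3}\sum_x\eta(x/L)(-1)^{x_\alpha}\sigma_x+O(1/L).
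\]
By Poisson summation, $2L^{-3}\sum_x\eta(x/L)e^{ik\cdot x}=\hat\eta(Lk)+o(1)$ uniformly in the zone. Since $S_t$ has bounded mass and $\hat\eta$ vanishes at infinity, (H2) gives
\[
\Big\langle\Big(\int\eta\phi_\alpha\Big)^2\Big\rangle=\int|\hat\eta|^2dF_\alpha .
\]
Hence $F_\alpha$ is the spectral measure of $\phi_\alpha$, and $\av{\phi_\alpha^2}=1$. In the tetrahedron $|\phi|^2\le3$, with equality only at the vertices. Therefore $\phi\in V$. $\square$

\medskip
A wall has \emph{class} $\alpha$ if it preserves $\phi_\alpha$ and reverses the other two components. Crossing it multiplies $\phi$ by an element $\omega^\alpha$ of $V$. The low-energy, or conservative, walls are those of class $\alpha$ with normal $e_\alpha$. We say that Porod's law holds if $K F_\alpha(|k|>K)$ is bounded in $K$ for each $\alpha$. Below, $(\alpha,\beta,\gamma)$ is any permutation of $(1,2,3)$.

\medskip\noindent
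{\bf Theorem 1.} \emph{If a domain pattern obeys Porod's law, there are finite even measures $A_\alpha$ on the unit sphere such that, in polar coordinates and vaguely on $\R^3\setminus\{0\}$,
\begin{equation}\label{porod}
\lambda F_\alpha(\lambda\,dk)\to A_\alpha(dn)\,\frac{d|k|}{|k|^2}\qquad(\lambda\to\infty).
\end{equation}
These amplitudes satisfy
\begin{equation}\label{tri}
A_\alpha\le A_\beta+A_\gamma .
\end{equation}
The area of class $\alpha$ walls per unit volume, resolved by normal, is
\begin{equation}\label{nu}
\nu_\alpha=\frac\pi8\,(A_\beta+A_\gamma-A_\alpha).
\end{equation}
Conversely, any three finite even measures satisfying (\ref{tri}) are the amplitudes of a domain pattern.}

\medskip
When $F_\alpha$ has a density asymptotic to $A_\alpha(n)/|k|^4$, the measure in (\ref{porod}) is $A_\alpha(n)\,dn$. The general form also allows for the rods of intensity produced by flat walls.

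\medskip\noindent
\emph{Proof.} Porod's law and the bound $1-\cos\theta\le2\min(1,\theta^2)$ give
\begin{equation}\label{lip}
\av{|\phi_\alpha(y+r)-\phi_\alpha(y)|}=1-C_\alpha(r)\le{\rm const}\,|r|.
\end{equation}
Let $U$ be an open unit cube, and let $|\partial_r\phi_\alpha|(U)$ be the variation of $\phi_\alpha$ in $U$ along $r$. Lower semicontinuity of the variation and Fatou's lemma give
\[
\av{|\partial_r\phi_\alpha|(U)}\le\liminf_{\epsilon\downarrow0}\,[1-C_\alpha(\epsilon r)]/\epsilon .
\]
Thus $\phi$ almost surely has locally bounded variation. In the other direction,
\[
\int_U|\phi_\alpha(y+\epsilon r)-\phi_\alpha(y)|\,dy\le\int_0^\epsilon|\partial_r\phi_\alpha|(U+sr)\,ds .
\]
Averaging and using stationarity, we obtain
\[
\kappa_\alpha(r):=\lim_{\epsilon\downarrow0}\,[1-C_\alpha(\epsilon r)]/\epsilon=\av{|\partial_r\phi_\alpha|(U)} .
\]

We now use the structure theorem for partitions of finite perimeter (Ref.~\cite{AFP}, Sec.~4.4). The derivative of a function of locally bounded variation with finitely many values is $(\phi^+-\phi^-)\otimes n$ times area measure on a rectifiable set. Here $n$ is the normal, and $\phi^\pm$ are two distinct values of the function. Two distinct points of $V$ differ, by $2$, in exactly two components. Define $\nu_\alpha$ as the mean area of class $\alpha$ walls in $U$, resolved by normal and symmetrized under $n\to-n$. Then
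\begin{equation}\label{kappa}
\kappa_\alpha(r)=2\int|r\cdot n|\,(\nu_\beta+\nu_\gamma)(dn)=\frac\pi2\int|r\cdot n|\,A_\alpha(dn),
\end{equation}
where we have put $A_\alpha=(4/\pi)(\nu_\beta+\nu_\gamma)$. This proves (\ref{tri}) and (\ref{nu}).

To identify $A_\alpha$ with the tail, use $\int_0^\infty(1-\cos qs)\,q^{-2}dq=\pi|s|/2$. By (\ref{kappa}), the integral of $1-\cos(k\cdot r)$ against the left side of (\ref{porod}) converges to its integral against the right side. Any smooth even $\eta$ with compact support away from the origin can be written as
\[
\eta(k)=-\int\check\eta(r)\,[1-\cos(k\cdot r)]\,dr ,
\]
with $\check\eta$ rapidly decreasing. Dominated convergence, justified by (\ref{lip}), gives (\ref{porod}).

For the converse, define $\nu_\alpha\ge0$ by (\ref{nu}). Take three independent Poisson processes of planes $\{y\cdot n=s\}$, with intensities $\nu_\alpha(dn)\,ds$. Choose $\phi(0)$ uniformly in $V$, and multiply by $\omega^\alpha$ on crossing a plane of the $\alpha$th family. This defines a stationary pattern. The number of such planes crossing a segment $r$ is Poisson with mean $\int|r\cdot n|\,d\nu_\alpha$, so that
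\begin{equation}\label{exp}
C_\alpha(r)=e^{-\kappa_\alpha(r)},
\end{equation}
with $\kappa_\alpha$ given by (\ref{kappa}). The bound (\ref{lip}) holds, and it implies Porod's law on averaging over $|r|\le1/K$. The preceding paragraph then shows that the amplitudes are the given $A_\alpha$. $\square$

\section{LIMITS ON SCALING AND ANISOTROPY}

From now on we use cubic symmetry and write $F=F_3$, $A=A_3$ and $\kappa=\kappa_3$. The radial direction is $e_3$. The peak is invariant under sign changes of the coordinates and under $k_1\leftrightarrow k_2$, and the other two peaks are its rotated copies. The Poisson construction preserves these symmetries.

Suppose first that $A$ has a positive continuous density, and extend it to a function $A(k)$ homogeneous of degree $-4$. By Theorem 1, this tail occurs if and only if
\begin{equation}\label{star}
A(k_1,k_2,k_3)\le A(k_2,k_3,k_1)+A(k_3,k_1,k_2)\quad\hbox{for all }k .
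\end{equation}
Its contours are dilates of the boundary of $\Omega=\{k:A(k)\ge1\}\cup\{0\}$. The ratio of their transverse and radial widths is
\[
\rho=[A(e_1)/A(e_3)]^{1/4}.
\]
If all cuts through the peak have the same line shape, $\rho$ is also the ratio of the half-widths. Setting $k=e_3$ in (\ref{star}) shows that $\rho\ge2^{-1/4}$ for every shape.

\medskip\noindent
{\bf Theorem 2.} \emph{(a) An ellipsoid $\Omega$ occurs if and only if
\[
2^{-1/4}\le\rho\le(2\sqrt2-1)^{1/2}\simeq1.352 .
\]
Throughout this range, the squared Lorentzian $(k_c^2+k_1^2+k_2^2+\rho^2k_3^2)^{-2}$ is, after normalization, the exact scaling function of a pattern.}

\emph{(b) If $\Omega$ is convex and its section $k_3=0$ is circular, then $\rho\le2^{3/4}\simeq1.682$.}

\emph{(c) If $\Omega$ is convex, then $\rho\le2^{5/4}\simeq2.378$.}

\noindent\emph{The bounds in (b) and (c) are attained.}

\medskip\noindent
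\emph{Proof.} For an axially symmetric amplitude $A(n)=f(n_3^2)$, condition (\ref{star}) reads
\begin{equation}\label{uvw}
f(u)\le f(v)+f(w)\qquad(u,v,w\ge0,\quad u+v+w=1).
\end{equation}
An ellipsoid has $f(u)=[1+(\rho^2-1)u]^{-2}$, up to a factor. For $\rho\ge1$ this function is convex and decreasing, so the worst case is $u=0$, $v=w=1/2$. The condition is then $(1+\rho^2)^2\le8$. For $\rho\le1$ it is increasing, the worst case is $u=1$, and the condition is $\rho^{-4}\le2$. The Fourier transform of the normalized squared Lorentzian is $\exp[-k_c(r_1^2+r_2^2+r_3^2/\rho^2)^{1/2}]$. This is (\ref{exp}) for the Poisson pattern with the same tail, which proves (a).

Now let $\Omega$ be convex, and normalize $A(e_3)=1$. With any point $k$, the set $\Omega$ contains $(-k_1,-k_2,k_3)$ and hence $(0,0,k_3)$. It follows that $A(k)\le k_3^{-4}$. Condition (\ref{star}) at $k=(1,1,0)$ gives
\[
A(1,1,0)\le A(1,0,1)+A(0,1,1)\le2 .
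\]
For a circular section $A(1,1,0)=\rho^4/4$, which proves (b). In general, $\Omega$ contains the midpoint of $\rho e_1$ and $\rho e_2$. Thus $A(1,1,0)\ge\rho^4/16$, which proves (c).

For equality take $A(k)=\min\{B(k),k_3^{-4}\}$, where
\[
B(k)=\frac{8}{|k|^4}\quad\hbox{in (b)},\qquad
B(k)=\frac{32}{(|k_1|+|k_2|+|k_3|)^4}\quad\hbox{in (c)}.
\]
Then $\Omega$ is a ball or an octahedron cut by the planes $k_3=\pm1$, and $\rho$ has the stated value. If either term on the right of (\ref{star}) equals $B(k)$, that inequality is immediate. Otherwise the right side is
\[
k_1^{-4}+k_2^{-4}\ge32\,(|k_1|+|k_2|)^{-4}\ge B(k). \qquad\square
\]

A peak with a dimple along its axis can have arbitrarily large $\rho$. For general shapes it is more informative to use the widths $\kappa(e)$, which exist for every amplitude. For a unit vector $e$, the number of sign changes of $\phi_3$ per unit length along $e$ is $\kappa(e)/2$. If the intensity integrated over planes normal to $e$ is a Lorentzian, $\kappa(e)$ is its half-width. Let $\kappa_R$, $\kappa_T$ and $\kappa_D$ be these plane-integrated widths along $[001]$, $[100]$ and $[110]$.

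\medskip\noindent
{\bf Theorem 3.} \emph{(a) Three nonnegative numbers are the widths of a pattern with cubic symmetry if and only if
\begin{equation}\label{cone}
\max(\kappa_R,\ 2\kappa_T-\kappa_R)\le\sqrt2\,\kappa_D\le2\kappa_T .
\end{equation}
(b) If $A$ is axially symmetric, then $\kappa_T\le(1+2/\pi)\,\kappa_R\simeq1.637\,\kappa_R$. This bound is attained.}

\medskip\noindent
\emph{Proof.} The measures $\nu_1$ and $\nu_2$ are the images of $\nu_3$ under $n_1\leftrightarrow n_3$ and $n_2\leftrightarrow n_3$. Write $(p,q,s)=(|n_1|,|n_2|,|n_3|)$. Equation (\ref{kappa}) and the symmetries of $\nu_3$ give
\begin{gather*}
\kappa_R=2\int(p+q)\,d\nu_3,\qquad 2\kappa_T=2\int(p+q+2s)\,d\nu_3,\\
\sqrt2\,\kappa_D=2\int[\max(p,s)+\max(q,s)]\,d\nu_3 .
\end{gather*}
The last integrand lies between $\max(p+q,2s)$ and $p+q+2s$, which proves (\ref{cone}). In the coordinates $(\kappa_R,2\kappa_T,\sqrt2\kappa_D)$, the cone (\ref{cone}) has edges $(1,1,1)$, $(0,1,1)$ and $(1,2,1)$. They are obtained by concentrating $\nu_3$ on the symmetric images of $[100]$, $[001]$ and $[111]$, respectively. Positive combinations of these measures give the whole cone.

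For (b), we may convolve the three amplitudes with a continuous, rotation-invariant probability kernel on the sphere. This preserves (\ref{tri}) and the symmetries, and the widths converge as the kernel concentrates. We can therefore assume that $A(n)=f(n_3^2)$, with $f\ge0$ continuous and satisfying (\ref{uvw}). Put
\[
b=\pi/2,\qquad c(u)=\sqrt{(1-u)/u},\qquad g(u)=1+b-c(u).
\]
From (\ref{kappa}), $\kappa_R=\pi^2\int_0^1f\,du$ and $\kappa_T=2\pi\int_0^1cf\,du$. The assertion is thus
\begin{equation}\label{goal}
\int_0^1 gf\,du\ge0 .
\end{equation}

The function $g$ is increasing, vanishes at a point $u_0<1/2$, and equals $b$ at $1/2$. Since $\int_0^{1/2}c\,du=\pi/4+1/2$, we have $\int_0^{1/2}g\,du=0$. Hence $G(u)=-\int_0^ug$ rises from $0$ to a maximum $M$ at $u_0$, and returns to $0$ at $u=1/2$. For $0<s<M$, let $u(s)<u_0<v(s)<1/2$ be the solutions of $G=s$, and put $w(s)=1-u(s)-v(s)$. Then $w(0+)=1/2$. We show below that
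\begin{equation}\label{key}
w'(s)=\frac1{g(v)}-\frac1{|g(u)|}\ge\frac1b .
\end{equation}
Given this, (\ref{uvw}) and a change of variables yield
\begin{align*}
\int_0^{1/2}gf&=\int_0^M[f(v(s))-f(u(s))]\,ds\ \ge\ -\int_0^Mf(w(s))\,ds\\
&\ge-b\int_{1/2}^1f\ \ge\ -\int_{1/2}^1gf ,
\end{align*}
which is (\ref{goal}).

To prove (\ref{key}), write $c(v)=1+b\tau$ with $0<\tau<1$, and define $u^*<u_0$ by $c(u^*)=1+b/\tau$. Then $1/g(v)-1/|g(u^*)|=1/b$. It suffices to show that $u\le u^*$, or equivalently that
\[
\Delta(\tau)=G(u^*)-G(v)\ge0 .
\]
This function vanishes at $\tau=0$ and $\tau=1$. Using $dG/dc=2cg/(1+c^2)^2$, we find
\[
\Delta'(\tau)=2b^2(1-\tau)\left[\frac{\tau+b}{(2\tau^2+2b\tau+b^2)^2}-\frac{1+b\tau}{(2+2b\tau+b^2\tau^2)^2}\right].
\]
Over a common denominator, the numerator of the bracket is
\[
(1-\tau)\,\tau^2\,[\,d_0(z^2+z-1)+d_1(z+1)+d_2\,],\qquad z=\tau+1/\tau,
\]
where
\begin{gather*}
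d_0=4b-b^4\simeq0.195,\qquad d_1=4+8b^2-4b^3-b^5\simeq-1.327,\\
d_2=8b-8b^2+8b^3-4b^4\simeq-0.519 .
\end{gather*}
The quadratic in $z$ has a positive leading coefficient and is negative at $z=2$, where it is about $-3.52$. It therefore changes sign exactly once for $z>2$. So $\Delta$ first increases and then decreases, and $\Delta\ge0$.

Finally, let $f=1$ for $u\le1/2$ and $f=0$ otherwise. This satisfies (\ref{uvw}), since $v$ and $w$ cannot both exceed $1/2$, and it gives equality in (\ref{goal}). $\square$

\medskip
We can now compare with Ref.~\cite{XC}. We read the ratio $2.5$ given there as that of the long to the short axis of the disc. The opposite reading is excluded in the tail by $\rho\ge2^{-1/4}$. If $\rho=2.5$, Theorem 2 shows that the outer contours are not convex. If $\kappa_T/\kappa_R=2.5$, Theorem 3 shows that the tail is not axially symmetric. More precisely,
\[
\kappa_D/\kappa_T\ge1.6/\sqrt2\simeq1.13 ,
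\]
so the integrated width must vary by at least $13\%$ within the transverse plane. A squared Lorentzian with axis ratio $2.5$ is not the scaling function of any domain pattern.

These conclusions do not contradict the simulation data, since the widths in Ref.~\cite{XC} come from Gaussian fits and the line shape there depends on direction. They show that a convex peak with this ratio cannot keep its shape into the Porod tail.

Any failure of (\ref{tri}) at finite $k$ is due to regions where three variants are close together. To see this, let $\eta$ be a real integrable function with $\int\eta=0$, and let $P_3$ be the probability that at least three variants occur on its support. When at most two occur, $\int\eta\phi$ is parallel to an edge of the tetrahedron. Its squared components then have the form $(a^2,a^2,0)$ in some order. In all cases each is at most $\|\eta\|_1^2$, and so
\[
\int|\hat\eta|^2\,d(F_1+F_2-F_3)\ge-\|\eta\|_1^2\,P_3 .
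\]

It remains to consider the possibility that the radial and transverse widths have different growth exponents. We take $1/L(t)$ in (H2) to be the larger width. If the other width is $o(1/L)$, then $F$ is concentrated on the radial axis or on the transverse plane. The next result concerns the whole peak and does not assume Porod's law.

\medskip\noindent
{\bf Theorem 4.} \emph{Let $F$ be the spectral measure of a pattern with cubic symmetry, and suppose it is not concentrated at the origin. Then it is not concentrated on the radial axis. If it is concentrated on the plane $k_3=0$, then almost surely
\begin{equation}\label{grid}
\phi=(a_2a_3,\ a_3a_1,\ a_1a_2),\qquad a_\alpha=a_\alpha(y_\alpha)=\pm1 .
\end{equation}
In that case $F$ is not axially symmetric, nor does it have a square-symmetric planar density with convex superlevel sets.}

\medskip
The pattern (\ref{grid}) is a rectangular grid of flat conservative walls, the geometry of Wilson's model \cite{Wilson}. The factorization step below is similar to arguments used for twinned martensites \cite{Ruland}.

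\medskip\noindent
\emph{Proof.} If $\phi_3$ differs at two points, so does $\phi_1$ or $\phi_2$. Hence
\[
1-C_3(re_3)\le2\,[1-C_3(re_1)].
\]
If $F$ lies on the radial axis, the right side vanishes, which forces $F$ to lie at the origin.

If $F$ lies on the transverse plane, then $C_\alpha(re_\alpha)=1$, so $\phi_\alpha$ is independent of $y_\alpha$. Thus
\[
\phi_3(y_1,y_2)=\phi_1(y_2,y_3)\,\phi_2(y_1,y_3)
\]
almost everywhere. Fixing a typical $y_3$ gives $\phi_3=a_1(y_1)a_2(y_2)$. The function $\phi_1a_2=\phi_2a_1$ is independent of both $y_1$ and $y_2$. Calling it $a_3$ gives (\ref{grid}).

Let $\chi$ be the convolution of $\phi_3$, in $y_1$ only, with a unit Gaussian, and put
\[
D(\delta)=\tfrac12\av{[\chi(y+\delta e_2)-\chi(y)]^2}=\int e^{-k_1^2}(1-\cos k_2\delta)\,dF .
\]
By (\ref{grid}), $\chi$ takes at most two values on each line parallel to $e_2$. Its squared increments therefore obey the triangle inequality, and $D(\delta)\le N D(\delta/N)$ for every positive integer $N$. If $D(\delta)=o(\delta)$ as $\delta\to0$, it follows that $D$ vanishes identically. Then $F$ lies on $k_2=0$, and by symmetry at the origin. It is enough to show that each excluded shape gives $D(\delta)=o(\delta)$.

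If $F$ is axially symmetric, we use the fact that the average of $e^{-k_1^2}$ over a circle of radius $|k|$ is at most ${\rm const}/|k|$. This gives
\[
\frac{D(\delta)}\delta\le{\rm const}\int\min\Big(|k|\delta,\frac1{|k|\delta}\Big)\,dF\to0
\]
by dominated convergence.

If $F$ has a symmetric density $h$ with convex superlevel sets, then $h(k_1,k_2)\le h(0,k_2)$. Also $h\ge h(0,K)$ on the square $|k_1|+|k_2|\le K$. Integrating over the part of this square where $|k_1|+|k_2|>K/2$ shows that $K^2h(0,K)$ is bounded and tends to zero as $K\to\infty$. Hence
\[
\frac{D(\delta)}\delta\le\sqrt\pi\int(s/\delta)^2\,h(0,s/\delta)\,\frac{1-\cos s}{s^2}\,ds\to0 . \qquad\square
\]

A disc-shaped peak that scales therefore has a single growth exponent. This agrees with the equal exponents seen together with a disc in Ref.~\cite{XC}. It also agrees with Ref.~\cite{Frontera}, where unequal exponents, about $0.40$ radially and $0.26$ transversely, were found in a model with square or star-shaped peaks.

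In conclusion, the possible Porod tails of \cutau\ are exactly those allowed by (\ref{tri}). The interactions and the dynamics select one of them, but no choice of either can give a convex tail with $\rho>2^{5/4}$, or a disc with two growth exponents. The bounds are optimal among domain patterns, and we do not claim that a particular dynamics attains them. Measuring the three widths in (\ref{cone}) would test the predicted fourfold modulation, and measuring the full tail would give the orientation distribution of each class of wall through (\ref{nu}).

\end{document}
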